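# Stability of the holographic superconductor beyond the homogeneous ansatz

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove two stability results for the condensed phase of the minimal $AdS_4$ holographic superconductor, with full backreaction. For $-9/4<m^2\le 0$, the zero-temperature solution is the unique minimizer of the energy at fixed charge among maximal initial data with one translational symmetry. This sharp bound $\varepsilon\ge C_0|\rho|^{3/2}$ covers stripes of any period and amplitude. For $m^2<0$ and small positive temperature, the hairy black brane has no growing mode, at any momentum and in any channel.

## Foreword

The model and its normalization are those of the lecture notes [1]. Several tools are borrowed.

- The use of Gauss–Bonnet on distance fronts goes back to Fiala and Hartman [12]. It was applied to $AdS$ energy bounds by Brendle and Hung [13].
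- Mass formulae for data with a circle symmetry go back to Brill [14].
- Completing the scalar gradient to a square is the superpotential idea of [15].
- The canonical energy method comes from [16, 17], and its kinetic/potential splitting from [18].

The new ingredients are the front speed (4.5), the resulting identity (4.6), and the estimates of Appendix A.

## 1. Brief introduction

The holographic superconductor of [2, 3] rests on an instability. The cold Reissner–Nordström brane develops scalar hair when

$$-\tfrac94<m^2<2q^2-\tfrac32 . \tag{1.1}$$

This rules out the normal phase, but does not identify what replaces it. In [1] the condensed phase is found within a purely radial ansatz, and only its vector fluctuations at zero momentum are studied. Here we show that the cold condensed phase is stable against inhomogeneous competitors.

## 2. General motivations

### 2.1 What is known

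Homogeneity cannot be taken for granted, since closely related models form stripes [4]. For the minimal model, the evidence known to us is numerical or hydrodynamic. The zero-temperature solutions were constructed numerically in [5]; see also [6]. The low-lying quasinormal modes were computed in the probe limit in [7], and with backreaction in [8] for $q=1$, $m^2=-2$.

On the rigorous side, hairy black holes near the bifurcation point were constructed in [9]. General positive energy theorems such as [10, 11] rely on a dominant energy condition, which fails for $m^2<0$. They do not give the sharp bound saturated by a condensate.

### 2.2 The strategy

We integrate the Hamiltonian constraint against a trial lapse and a trial electric potential. Both are copied from the homogeneous solution along a front that moves inwards from the boundary. If the speed of the front depends suitably on the scalar field, the result at $T=0$ is a sum of squares. At $T>0$ some indefinite terms remain, and we control them at low temperature.

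## 3. Holographic superconductor: the minimal model

**The bulk action:** With $L=2\kappa_4^2=1$,

$$S=\int d^4x\sqrt{-g}\,\Big(R+6-\tfrac14F^2-|\partial\Psi-iqA\Psi|^2-m^2|\Psi|^2\Big).$$

Throughout, $q>0$ and $-9/4<m^2\le0$. We use the standard quantization, with $\Delta=\frac32+\sqrt{\frac94+m^2}$.

### 3.1 Equations of motion

**Ansatz:** In terms of the proper radial distance $s$, the homogeneous solutions are

$$g=-N^2dt^2+ds^2+r^2(dx^2+dy^2),\qquad A=\phi\,dt,\qquad \Psi=\psi .$$

We consider nodeless solutions, $\psi>0$. A prime denotes $d/ds$. Define

$$a=\frac{N'}N,\quad b=\frac{r'}r,\quad u=\frac\phi N,\quad E=\frac{\phi'}N,\quad p=-\frac{\psi'}\psi,\quad \kappa=q^2u^2-m^2,$$

$$K=a+b,\qquad \Theta=a+2b,\qquad W=Nr^2,\qquad w_0=Nr,$$

and let $DX=W^{-1}(WX)'=X'+\Theta X$. The field equations are

$$D\psi'=-\kappa\psi,\qquad (r^2E)'=2q^2r^2u\psi^2,\qquad DK=6+\kappa\psi^2, \tag{3.1}$$

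$$\Big(\frac{rb}N\Big)'=-\frac r{2N}\big(\psi'^2+q^2u^2\psi^2\big),\qquad 4ab+2b^2+\tfrac12E^2=6+\kappa\psi^2+\psi'^2 . \tag{3.2}$$

It is convenient to introduce

$$j=2(a-b)-uE,\qquad P=K-\tfrac12j-p\psi^2,\qquad c=2-\tfrac12u^2 .$$

Direct substitution gives

$$Dj=0,\qquad DP=6+\psi'^2,\qquad Dp=p^2+\kappa,\qquad D(uE)=E^2+2q^2u^2\psi^2 . \tag{3.3}$$

The constant $Wj$ is the Noether charge used in [6].

### 3.2 Boundary conditions and signs

**UV fall-offs:** As $s\to\infty$ we require $N/r\to1$, $\phi\to\mu>0$ and $\psi=O(r^{-\Delta})$. The energy and charge densities are read from

$$2b=2-\frac{\varepsilon_0}{2r^3}+o(r^{-3}),\qquad r^2E\to\rho_0 .$$

**IR conditions:** A *black brane* has a regular horizon at $s=0$, where $N\simeq2\pi Ts$, $\phi=0$, $r=r_h$ and $\psi=\psi_h$.

A *zero-temperature solution* is defined for all real $s$. As $s\to-\infty$, we require that $w_0\to0$ and that $a,b,u,E,\psi,\psi'$ grow at most like a power of $|\ln w_0|$. The solutions of [5, Section 4] are of this type. We do not address existence here; our statements apply to every such solution.

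**Signs:** In both cases,

$$b,\ u,\ E,\ p,\ P>0,\qquad Wj=4\pi Tr_h^2\ge0,\qquad u^2\le2 . \tag{3.4}$$

Indeed, $rb/N$ decreases to $1$, so $b\ge N/r$. The quantities $WuE$, $W\psi'$ and $WP$ vanish at the IR end, so (3.1) and (3.3) fix their signs. The value of $Wj$ is also read at that end, and it is zero at $T=0$. In particular $a>b$, so $N\le r$. Finally, $N^2-\phi^2/2$ vanishes at the IR end and obeys

$$(N^2-\tfrac12\phi^2)'=N^2(2b+j)>0 . \tag{3.5}$$

At $T=0$ we also need

$$KP\ge4 . \tag{3.6}$$

Put $d=uE/2=a-b$. Equations (3.1) and (3.2) give $K'=-\psi'^2+E^2/2-ad$. Since $E^2/2\ge d^2$, this is at least $-\psi'^2-bd$. Using $P\le K$,

$$(KP)'\ge6K-P(bd+\Theta K)\ge K\big(6-\tfrac32KP\big),$$

because $bd+\Theta K=6b^2+6bd+d^2\le\frac32K^2$. Hence $w_0^{3/2}(KP-4)$ is nondecreasing. It vanishes at $s=-\infty$, which proves (3.6).

## 4. Inhomogeneous configurations

### 4.1 The constraints

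Consider initial data with metric $h$, extrinsic curvature $\mathcal K_{ij}$, electric and magnetic fields $\mathcal E$ and $B$, scalar $\Psi$ and scalar velocity $\pi$. Denoting by $\mathcal D$ the gauge covariant derivative, they satisfy

$$\mathcal H\equiv-R_h-6+\mathcal K_{ij}\mathcal K^{ij}-\mathcal K^2+|\pi|^2+|\mathcal D\Psi|^2+m^2|\Psi|^2+\tfrac12(\mathcal E^2+B^2)=0$$

and the Gauss law $\operatorname{div}_h\mathcal E=2q\operatorname{Im}(\Psi\bar\pi)$.

Suppose that the data are invariant under $\partial_y$. Write

$$h=\hat h+e^{2\eta}(dy+\mathcal A)^2,\qquad f=|\Psi|,$$

where $\hat h$ is the metric of the two-dimensional orbit surface $\Sigma$. From now on, gradients and integrals refer to $\hat h$. With $\mathcal F=d\mathcal A$,

$$R_h=\hat R-2\nabla^2\eta-2|\nabla\eta|^2-\tfrac14e^{2\eta}\mathcal F^2 .$$

For any functions $w>0$ and $u$ on $\Sigma$, put $\mathbf U=\nabla u+u\nabla(\ln w-\eta)$ and $\kappa=q^2u^2-m^2$. Completing squares with the help of the Gauss law gives

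$$\begin{aligned}w\mathcal H={}&w\mathcal S-w\hat R+\nabla\!\cdot\!(2w\nabla\eta+uw\,\mathcal E)-2\nabla w\!\cdot\!\nabla\eta\\&+w\big(2|\nabla\eta|^2-\tfrac12|\mathbf U|^2+|\nabla f|^2-\kappa f^2-6\big),\end{aligned} \tag{4.1}$$

where

$$\mathcal S=\mathcal K_{ij}\mathcal K^{ij}-\mathcal K^2+|\pi+iqu\Psi|^2+\big(|\mathcal D\Psi|^2-|\nabla f|^2\big)+\tfrac12|\mathcal E-\mathbf U|^2+\tfrac12B^2+\tfrac14e^{2\eta}\mathcal F^2 .$$

On a maximal slice $\mathcal K=0$, and so $\mathcal S\ge0$.

### 4.2 Fronts

Let $\Sigma$ be orientable, complete and noncompact, with a single boundary circle. Let $\nu>0$ be locally Lipschitz and bounded away from zero. Set

$$\hat s=s_+-\operatorname{dist}_{\nu^2\hat h}(\,\cdot\,,\partial\Sigma).$$

Then $\nabla\hat s=\nu\,\mathbf e$ almost everywhere, with $\mathbf e$ a unit vector. Let $w=w(\hat s)$ be smooth, nondecreasing, and zero for $\hat s\le s_-$. We claim that

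$$-\int w\hat R\ \ge\ 2\oint(wk_g-w'\nu)+2\int\big(w''\nu^2+w'\partial_{\mathbf e}\nu\big), \tag{4.2}$$

where $k_g$ is the geodesic curvature of the boundary.

First take $\nu=1$. Let $L(\tau)$ be the length of the front at distance $\tau$. We use the Fiala–Hartman theorem [12, Chapter 4], in the form of [13, Lemma 2.2 and Theorem 2.5]:

- On bounded intervals, $L(\tau)-C\tau$ is nonincreasing for some $C$.
- For almost every $\tau$, the front is piecewise smooth and $L'\le-\Lambda$. Here $\Lambda$ is the total curvature of the front, corners included.

Only a compact part of $\Sigma$ is involved, so the rest may be capped off when applying this theorem.

The region swept by the front is connected and has at least two boundary components. Its Euler characteristic is therefore nonpositive, and Gauss–Bonnet gives

$$\oint k_g+\tfrac12\int_{\operatorname{dist}<\tau}\hat R\ \le\ \Lambda\ \le\ -L' .$$

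Multiplying by $w'(s_+-\tau)\ge0$ and integrating by parts in $\tau$ yields (4.2). The singular part of $dL$ has the favorable sign.

For smooth $\nu$, apply this result to the metric $\nu^2\hat h$. Its curvature density is $\hat R-2\nabla^2\ln\nu$, and one integration by parts gives (4.2).

For Lipschitz $\nu$, choose smooth $\nu_i\to\nu$, uniformly and in $H^1$ on compact sets. Then $\hat s_i\to\hat s$ uniformly, and $|\nabla\hat s_i|=\nu_i\to|\nabla\hat s|$. The gradients converge weakly and their norms converge, so they converge strongly in $L^2$. Thus (4.2) passes to the limit.

From now on every background function, including $u$, is evaluated at $\hat s$. Combining (4.1) and (4.2),

$$\int w\mathcal H\ \ge\ \mathcal B+\int\big(w\mathcal S+I[w]\big),\qquad \mathcal B=\oint\big(2wH-2w'\nu+uw\,\mathcal E_\perp\big). \tag{4.3}$$

Here $H=k_g+\partial_\perp\eta$ is the mean curvature of the boundary torus, and

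$$I[w]=2w''\nu^2+2w'\partial_{\mathbf e}\nu-2w'\nu\,\partial_{\mathbf e}\eta+w\big(2|\nabla\eta|^2-\tfrac12|\mathbf U|^2+|\nabla f|^2-\kappa f^2-6\big). \tag{4.4}$$

On an annulus foliated by smooth fronts, every step above is an equality. In that case (4.3) is an identity for any $w$, with $\mathcal B$ replaced by $\mathcal B_{\rm out}-\mathcal B_{\rm in}$.

### 4.3 The choice of speed

Put $n=\eta-\ln r(\hat s)$, and require

$$\nu^2=\frac{P+pf^2+\frac12j\,e^{2n}}{K}. \tag{4.5}$$

On the homogeneous solution $\nu=1$. With this choice,

$$\boxed{\ \frac{I[w_0]}{w_0}=c\,|\nabla n|^2+\Big|\nabla f+\frac{pf}\nu\,\mathbf e\Big|^2+\frac{p^2}{\nu^2}(\nu^2-1)(f^2-\nu^2\psi^2)+\frac j\nu\,(e^{2n}-\nu^2)\,\partial_{\mathbf e}n\ } \tag{4.6}$$

To check this, note that $w_0'=Kw_0$, $\nabla\eta=\nabla n+b\nu\mathbf e$ and $\mathbf U=E\nu\mathbf e-u\nabla n$. Therefore

$$-2K\nu\,\partial_{\mathbf e}\eta+2|\nabla\eta|^2-\tfrac12|\mathbf U|^2=c|\nabla n|^2-j\nu\,\partial_{\mathbf e}n-\nu^2\big(2ab+\tfrac12E^2\big).$$

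Differentiating (4.5),

$$2K\partial_{\mathbf e}\nu=P'+p'f^2+\tfrac12j'e^{2n}-K'\nu^2+\nu^{-1}\big(2pf\,\partial_{\mathbf e}f+je^{2n}\partial_{\mathbf e}n\big).$$

The terms proportional to $\nu^2$ have total coefficient $K'+2K^2-2ab-E^2/2$. By (3.1) and (3.2), this equals $\Theta K-\psi'^2$.

Now substitute (4.5) in $\Theta K\nu^2$. This turns $P',p',j'$ into $DP,Dp,Dj$, which are given by (3.3). The terms without gradients reduce to $\psi'^2(1-\nu^2)+p^2f^2$. Completing the square in $\nabla f$ subtracts $p^2f^2/\nu^2$, and (4.6) follows.

## 5. Equilibrium

### 5.1 The energy bound

We compare the zero-temperature solution with smooth solutions of the constraints that have the following properties.

1. The slice is maximal, connected, orientable and complete. The data are invariant under a free circle action generated by $\partial_y$.

2. There is an end, periodic in $x$ and $y$, where $h=dR^2/R^2+R^2(dx^2+dy^2)$ up to terms of norm $O(R^{-3})$. On the tori of constant $R$,
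$$H=2-\frac{\varepsilon(x)}{2R^3}+o(R^{-3}),\qquad \mathcal E_\perp=\frac{\rho(x)}{R^2}+o(R^{-2}),\qquad f=o(R^{-3/2}).$$

3. The rest of the orbit surface is noncompact. On it, $\int e^{-\vartheta\,\mathrm{dist}}(1+f^2)<\infty$ for some $\vartheta<2$, where dist is the distance from a fixed point.

Condition 3 allows Poincaré horizons, extremal throats, the IR regions of [5], and black holes with a second $AdS$ region. Noncompactness excludes the $AdS$ soliton, whose Casimir energy is negative. No smallness is assumed, and the data may contain currents, magnetic fields and vortex lines along $y$.

**Theorem 1.** *Let $q>0$ and $-9/4<m^2\le0$. Let $\varepsilon_0,\rho_0$ be the densities of a nodeless zero-temperature solution. For all data satisfying 1–3, the average densities obey*

$$\bar\varepsilon\ \ge\ C_0\,|\bar\rho|^{3/2},\qquad C_0=\varepsilon_0/\rho_0^{3/2}. \tag{5.1}$$

*For $\bar\rho\ne0$, equality holds only for the static slice of that solution, up to scaling, gauge transformations and charge conjugation.*

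### 5.2 Proof

At $T=0$ we have $j=0$ and $K=P+p\psi^2$. Identity (4.6) becomes

$$\frac{I[w_0]}{w_0}=c|\nabla n|^2+\Big|\nabla f+\frac{pf}\nu\mathbf e\Big|^2+\frac{p^3P}{K^2\nu^2}\,(f^2-\psi^2)^2 . \tag{5.2}$$

Every term is nonnegative by (3.4).

**Existence of the front:** Cut the distinguished end at a large radius $R$. Choose $s_+$ with $r(s_+)=R$, and fix $s_-<s_+-1$.

Given a continuous function $\hat s\le s_+$, define $\nu$ by (4.5), with the background evaluated at $\max(\hat s,s_-)$. Then form the new function $s_+-\operatorname{dist}_{\nu^2\hat h}(\cdot,\partial\Sigma)$.

The function $\nu$ has a positive lower bound independent of $\hat s$. We may therefore work on a fixed compact set that contains the region where the new function exceeds $s_-$. On that set $\nu$ is also bounded above. The map just described is continuous, and its values are uniformly bounded and uniformly Lipschitz. Schauder's theorem provides a fixed point.

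**The IR cut-off:** Take $w=w_0\chi^2$, where $\chi$ rises smoothly from $0$ to $1$ on $[s_-,s_-+1]$. In this layer, $I[w]-\chi^2I[w_0]$ consists of terms without gradients and of terms linear in $\chi\nabla n$ and $\chi(\nabla f+pf\mathbf e/\nu)$. The linear terms are absorbed by the squares in (5.2). The IR conditions then give

$$I[w]\ge-Cw_0|\ln w_0|^C(1+f^2).$$

By (3.6), $K\nu\ge\sqrt{KP}\ge2$. Integrating along a minimizing curve,

$$w_0(\hat s)\le w_0(s_+)\,e^{-2\operatorname{dist}_{\hat h}(\cdot,\partial\Sigma)} .$$

Since $w_0|\ln w_0|^C=o(w_0^{\vartheta/2})$, condition 3 shows that the negative contribution of the layer vanishes as $s_-\to-\infty$. Because $\mathcal H=0$, inequality (4.3) gives $\mathcal B\le0$.

**The UV term:** On the boundary $\nu=1+o(R^{-3})$. Moreover $j=0$ means $2K=4b+uE$. Therefore

$$2H-2K\nu+u\mathcal E_\perp=\frac{-(\varepsilon-\varepsilon_0)+\mu(\rho-\rho_0)}{R^3}+o(R^{-3}).$$

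The measure in $\mathcal B$ is asymptotic to $R^3dx$, so

$$\bar\varepsilon-\mu\bar\rho\ \ge\ \varepsilon_0-\mu\rho_0 . \tag{5.3}$$

Scaling maps $(\mu,\rho_0,\varepsilon_0)$ to $(z\mu,z^2\rho_0,z^3\varepsilon_0)$. By charge conjugation we may assume $\bar\rho\ge0$. Choosing $z^2\rho_0=\bar\rho$, or $z\to0$ if $\bar\rho=0$, proves (5.1).

**The case of equality:** Scale so that $\rho_0=\bar\rho$, and suppose that $\bar\varepsilon=\varepsilon_0$. Let $s_-\to-\infty$ and then $R\to\infty$.

The ratio $p/K$ is bounded, so $1-C\psi^2\le\nu^2\le1+Cf^2$. Both corrections are integrable in the UV. Hence the functions $\hat s$ are uniformly bounded and uniformly Lipschitz on compact sets, and a subsequence converges.

Since $\mathcal B\to0$, all terms of $\mathcal S$ and of (5.2) vanish in the limit. Thus $f=\psi(\hat s)$, $n$ is constant and $|\nabla\hat s|=1$. The function $\hat s$ is smooth, because $e^\eta$ is a constant multiple of $r(\hat s)$.

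The vanishing of $\mathcal S$ gives $\mathcal E=E\,\nabla\hat s$ and $\operatorname{div}_h\mathcal E=2q^2u\psi^2$. Comparison with (3.1) yields $\nabla^2\hat s=b$, so $\hat h=d\hat s^2+r^2dx^2$. The extrinsic curvature, magnetic field, current and $\mathcal F$ all vanish. These are the homogeneous data. ∎

## 6. Fluctuations

### 6.1 Bulk fluctuations

We now work at $T>0$ and perturb all the fields. By rotational symmetry, a mode may be taken proportional to $e^{-i\omega t+ikx}$. Every mode is therefore invariant under $\partial_y$, and Section 4 applies to it.

We impose the usual quasinormal conditions. At the future horizon, the mode is smooth in ingoing coordinates. At infinity it has no sources: in a suitable gauge, its orthonormal components and their derivatives are $O(r^{-3/2-\epsilon})$ for some $\epsilon>0$.

**Theorem 2.** *Let $q>0$ and $m^2<0$ satisfy (1.1). There is $\tau_0(q,m^2)>0$ with the following property. On every nodeless hairy black brane with $T/\mu<\tau_0$, every mode with real $k$ and $\operatorname{Im}\omega>0$ is pure gauge.*

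In the proof we write $\lambda=-i\omega$, so that $\operatorname{Re}\lambda>0$.

### 6.2 Gauge choice

**At the horizon:** Write the background as $-N^2dv^2+2\,dv\,d\varrho+r^2(dx^2+dy^2)$, and set $\theta=\lambda(\delta g_{xx}+\delta g_{yy})-2ik\,\delta g_{vx}$. On the horizon, the $vv$ Einstein equation reads [19]

$$(k^2+\lambda\,\partial_\varrho r^2)\,\delta g_{vv}=(\lambda-2\pi T)\,\theta .$$

The charged scalar adds no term, because $\mathcal D_v\Psi$ vanishes there on the background.

A diffeomorphism $\xi^\varrho$ shifts $\theta$ by $2(k^2+\lambda\partial_\varrho r^2)\xi^\varrho$. This coefficient has positive real part, so we can set $\theta=0$. Then $\delta g_{vv}=0$ as well. Using $\xi^x$, $\xi^y$ and a $U(1)$ transformation, we also set $\delta g_{vx}=\delta g_{vy}=\delta A_v=0$ on the horizon. It follows that $\delta g_{xx}+\delta g_{yy}=0$ there.

Put $\iota=\operatorname{Re}\lambda/2\pi T>0$. In the static orthonormal frame, all components of the mode are now $O(s^\iota)$, and each derivative costs at most one power of $s$. Both $\delta H$ and the tangential trace $\mathcal K_\parallel=\mathcal K^x_x+\mathcal K^y_y$ are $O(s^{1+\iota})$.

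**Time slicing:** A shift $t\to t+\tau$ changes $\mathcal K_\parallel$, up to sign, by $N(2b\tau'-k^2\tau/r^2)$. Since $b>0$, we can set $\mathcal K_\parallel=0$ by integrating inwards from $\tau(\infty)=0$.

For $k\ne0$, the function $\tau$ vanishes at the horizon like a positive power of $s$, because $b'(0)>0$. The fall-offs are then preserved, possibly with a smaller $\iota>0$. For $k=0$, it may tend to a constant. That constant only relabels the slices, so it may be dropped when evaluating horizon terms.

In this slicing, with $A,B\in\{x,y\}$,

$$\mathcal K_{ij}\mathcal K^{ij}-\mathcal K^2=2\mathcal K_{sA}\mathcal K^{sA}+\mathcal K_{AB}\mathcal K^{AB}\ge0 .$$

Hence $\mathcal S\ge0$ at second order.

### 6.3 The canonical energy

Add $\sigma$ times the real part of the mode to the background data. We use the modulus and phase of $\Psi$ and the densitized electric field as canonical variables. The Gauss law is then linear and holds exactly, while $\mathcal H=\sigma^2\mathcal H_2+O(\sigma^3)$.

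The canonical energy [16, 17], per period in $x$, is $E_{\rm can}=\int W\mathcal H_2\,ds\,dx$. It is the quadratic Hamiltonian of the linearized equations, and is conserved up to boundary terms.

These terms are $W$ times expressions bilinear in the mode and its first derivatives. They are $O(s^{2\iota})$ at the horizon and $O(r^{-2\epsilon})$ at infinity, so $E_{\rm can}$ is constant. The mode decays as $t\to-\infty$, and therefore

$$E_{\rm can}=0 . \tag{6.1}$$

We now evaluate $E_{\rm can}$ with (4.3). Solve $|\nabla\hat s|=\nu$ in the form $\hat s=s+\sigma\zeta+\sigma^2\zeta_2+\dots$, with $\zeta,\zeta_2\to0$ at infinity. Put

$$J=\frac j{2K},\qquad \Upsilon=\frac{p\psi^2}K,\qquad\text{so that}\qquad J+\Upsilon<1 .$$

At first order,

$$\zeta'=(p\Upsilon-bJ)\zeta+\tfrac12\delta h_{ss}+J\,\delta\eta+\Upsilon\,\delta f/\psi .$$

The equation for $\zeta_2$ has the same linear part and a bounded quadratic source. The coefficient $p\Upsilon-bJ$ is integrable. Hence $\zeta$, $\zeta_2$ and their first derivatives are bounded at the horizon. At infinity, $\zeta=O(r^{-3/2-\epsilon})$ and $\zeta_2=O(r^{-3-2\epsilon})$.

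Since $\mathcal H=O(\sigma^2)$, first-order changes of the weight or of the integration region do not affect the $\sigma^2$ coefficient of $\int w_0\mathcal H$. We may thus use the identity (4.3) between two fronts $\hat s=s_0$ and $\hat s=s_1$.

**The outer term:** The second-order part of $\mathcal B_{\rm out}$ is $O(r^{-2\epsilon})$, and vanishes as $s_1\to\infty$.

**The inner term:** Near the horizon, $2w_0K=4\pi Tr_h+O(s^2)$ and $\nu=e^n+O(s^2)$. The second-order parts of $H$ and $\mathcal E_\perp$ on the front are $o(1/s_0)$, and they are multiplied by $w_0=O(s_0)$. Up to terms that vanish as $s_0\to0$, we are left with

$$-\mathcal B_{\rm in}=4\pi T\oint e^\eta ,$$

which is $4\pi T$ times the area of the front per unit $y$.

The front is the graph $s=s_0-\sigma\zeta+O(\sigma^2)$. At the horizon $b$, $\delta H$ and $\delta h_{ij}$ all vanish. The second variation of area then gives, for the $\sigma^2$ coefficient,

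$$-\mathcal B^{(2)}_{\rm in}\ \longrightarrow\ 4\pi T\int dx\,\Big[r_h^2\,b'(0)\,\zeta^2+\tfrac12(\partial_x\zeta)^2\Big]_{s=0}\ \ge0 .$$

**The bulk term:** Write $f=\psi(\hat s)(1+g)$. From here on, $n$ and $g$ denote first-order quantities. Then $\nu=1+\ell$ with $\ell=Jn+\Upsilon g$, and (4.6) gives

$$E_{\rm can}\ \ge\ \int W\Big[\mathcal S^{(2)}+F+\frac{c(\partial_xn)^2+\psi^2(\partial_xg)^2}{r^2}\Big]ds\,dx, \tag{6.2}$$

$$F=c\,n'^2+2j(n-\ell)n'+(\psi g'+2\psi'\ell)^2+4\psi'^2\ell(g-\ell). \tag{6.3}$$

The form $F$ does not depend on $k$. Appendix A proves two facts:

- If $\psi_h$ is large enough, then $\int WF\,ds\ge0$, with equality only for $n=g=0$.
- As $T/\mu\to0$, $\psi_h\to\infty$.

At low temperature, (6.1) and (6.2) therefore force $n=g=0$ and $\mathcal S^{(2)}=0$. As in Section 5.2, the Gauss law gives $\nabla^2\hat s=b(\hat s)$ to first order. The perturbations of the spatial metric and of the matter data are thus pure gauge. All components of $\mathcal K_{ij}$ vanish except possibly $\mathcal K_{ss}$, and the radial momentum constraint reduces to $b\,\mathcal K_{ss}=0$. This proves Theorem 2. ∎

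## 7. Generalizations and open questions

Modes that are odd under $y\to-y$ have $n=g=0$. For them, (6.2) proves stability at every temperature.

For the even modes, intermediate temperatures remain open, and our proof gives no useful numerical value of $\tau_0$. Inequality (6.2) nevertheless supplies a sufficient criterion at any $T$: positivity of the single one-dimensional form (6.3) implies stability at all momenta.

Theorem 1 uses maximal slicing and one translational symmetry. It does not cover finite-amplitude lattices modulated in both directions.

Both theorems use $m^2\le0$, through the sign of $p$. Both use $\Delta>3/2$, through the UV boundary terms. Positive $m^2$ and the alternative quantization are not covered.

## Appendix A. Explicit passages

Here $T>0$ and $m^2<0$.

### A.1 Background inequalities

Put

$$d=\tfrac12uE,\qquad Y=K-\tfrac12j=2b+d=P+p\psi^2,\qquad U=DY=6+\kappa\psi^2 .$$

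Then $J'=-JU/K$ and $Y+j=Y(1+J)/(1-J)$. Since $P>0$, we have $p\le Y/\psi^2$ and $\psi'^2\le Y^2/\psi^2$.

The flux $r^2E$ is increasing. By (3.5), the function $r^2E(N^2-\phi^2/2)-Wj\,\phi$ is then nondecreasing, and it vanishes at the horizon. This says that $(1-u^2/2)E\ge uj$. Consequently

$$\tfrac12E^2\ge d^2+jd,\qquad 1-\tfrac12u^2\ge\frac j{d+j}\ge\frac j{Y+j}.$$

Together with (3.2), these give

$$U\ge(1-\psi^{-2})\,Y(Y+j),\qquad c\ge\frac{1+3J}{1+J}. \tag{A.1}$$

We will also use that $p(s)\le\sup_{[s,\infty)}\Theta$. Otherwise $p'\ge p(p-\Theta)$ would make $p$ blow up at finite $s$, which is impossible for a nodeless solution.

### A.2 Positivity of $F$ for large $\psi_h$

Let $\psi_1\ge2$ be a large number, fixed below. Let $\chi(\psi)$ be a smooth cut-off, equal to $1$ for $\psi\ge\psi_1$ and to $0$ for $\psi\le\psi_1/2$. Define

$$\delta=\tfrac1{200},\qquad \beta=\tfrac23J^\delta,\qquad \alpha=\beta Y,\qquad \gamma=100\,\chi JY .$$

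Then $D\alpha\ge(1-\delta)\beta U$ and $D(JY)=J^2U$.

The quantity $W(\alpha n^2+\gamma g^2)$ vanishes at both ends. We may therefore add $D(\alpha n^2+\gamma g^2)$ to $F$ without changing $\int WF$. Minimizing the sum over $n'$ and $g'$ leaves

$$G=(D\alpha)n^2+(D\gamma)g^2+4\psi'^2\ell(g-\ell)+4p\gamma g\ell-\frac{\gamma^2g^2}{\psi^2}-\frac1c\big[(2J+\beta)Yn-2Jp\psi^2g\big]^2 .$$

It suffices to show that $G$ is positive definite at every $s>0$.

**The region $\psi\ge\psi_1$:** We have

$$\frac{(2J+\beta)^2}\beta\le\tfrac23(1+3J)^2+6(J^{2-\delta}-J^2).$$

Also $\frac23(1+3J)(1-J)\le\frac89$ and $J^{2-\delta}-J^2\le\delta/5$. By (A.1),

$$\frac{(2J+\beta)^2Y^2}c\le\frac{(2J+\beta)^2(1-J)}{1+3J}\,Y(Y+j)\le0.9\,\beta\,Y(Y+j).$$

Now use $(X_1+X_2)^2\le\frac{21}{20}X_1^2+21X_2^2$. The last term of $G$ is at least

$$-0.945\,\beta Y(Y+j)n^2-84J^2Y^2g^2 .$$

Minimizing over $g$ and using $1-\Upsilon\ge J$,

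$$4\psi'^2\ell(g-\ell)\ge-\frac{\psi'^2J^2n^2}{\Upsilon(1-\Upsilon)}\ge-\tfrac12pj\,n^2\ge-\frac{3\beta Y(Y+j)}{2\psi^2}\,n^2 .$$

The remaining terms satisfy

$$4p\gamma g\ell\ge-\frac{200J^2Y^2}{\psi^2}(n^2+g^2),\qquad \frac{\gamma^2}{\psi^2}=\frac{10^4J^2Y^2}{\psi^2}.$$

Since $J\le\frac32\beta$, we obtain, with a numerical constant $C$,

$$G\ge\Big(0.05-\frac C{\psi^2}\Big)\beta Y(Y+j)\,n^2+\Big(16-\frac C{\psi^2}\Big)J^2Y^2g^2 .$$

Fix $\psi_1$ so that both brackets are positive for $\psi\ge\psi_1$.

**The region $\psi\le\psi_1$:** Here $C$ may depend on $q$, $m^2$ and $\psi_1$, but not on $\psi_h$.

While $\psi\ge2\psi_1$, inequality (A.1) gives $(\ln J)'\le-Y/2\le(\psi^2)'/4$. Since $J(0)=1$ and $J$ decreases,

$$J\le e^{\psi_1^2-\psi_h^2/4}\qquad\text{wherever }\psi\le2\psi_1 . \tag{A.2}$$

At $\psi=2\psi_1$ we have $Y^2\le2U\le C$. Further out, $Y'=U-\Theta Y\le C-Y^2$. So for large $\psi_h$, the functions $Y$, $\Theta$ and $p$ are bounded by $C$ throughout $\psi\le2\psi_1$.

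In particular, $\psi$ needs a distance at least $1/C$ to fall from $2\psi_1$ to $\psi_1$. The inequalities $p'\ge|m^2|-\Theta p$ and $P'\ge6-\Theta P$ then give $p,P\ge1/C$ on $\psi\le\psi_1$. Hence $4\psi'^2\Upsilon(1-\Upsilon)\ge\psi^4/C$.

Also $D\alpha\ge5\beta$. The functions $\gamma$ and $D\gamma$ are $O(J)$ and are supported in $\psi\ge\psi_1/2$. Therefore

$$G\ge5\beta n^2+C^{-1}\psi^4g^2-C\big(\beta^2n^2+J\psi^2|ng|+J\psi^4g^2\big).$$

By (A.2), the quantities $J$, $\beta$ and $J/\sqrt\beta$ tend to zero uniformly as $\psi_h\to\infty$. Thus $G$ is positive definite for large $\psi_h$.

### A.3 Low temperature forces large $\psi_h$

Suppose that $\psi_h\le M$. We show that $\mu/T$ is bounded, with constants depending only on $q$, $m^2$ and $M$. Rescale the coordinates so that $N'(0)=r_h=1$. Then $\mu/T=2\pi\phi(\infty)$.

From $Y(0)=0$ and $Y'\le C-Y^2$ we get $Y\le C$. From $j'\le-j^2/2$ we get $j\le2/s$. Hence $\Theta,p\le C$ for $s\ge1$, and $p\ge1/C$ for $s\ge2$. It follows that

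$$\psi^2+\psi'^2\le Ce^{-s/C}.$$

By (3.2), $E$ is bounded as well.

Fix a small $b_*>0$. Choose $s_1$ so large that, beyond it, $j$, $\psi^2$ and $\psi'^2$ are below $b_*$, and

$$\int_{s_1}^\infty(\psi'^2+q^2u^2\psi^2)\,ds\le b_* .$$

Suppose that $b<b_*$ on an interval $[s_1,s_1+l]$. There (3.2) gives $E^2=12+O(b_*)$. The equation

$$u'=E(1-\tfrac12u^2)-u(b+\tfrac12j)$$

brings $u$ to $\sqrt2+O(b_*)$ within a bounded distance. From then on $\Theta=\sqrt6+O(b_*)$, and

$$p'\ge\kappa-\tfrac14\Theta^2=2q^2-m^2-\tfrac32+O(b_*).$$

By (1.1), the right side exceeds a positive constant when $b_*$ is small. Since $0<p\le C$, the length $l$ is bounded. Thus $b(s_2)\ge b_*$ at some point $s_2\ge s_1$ with $s_2\le C$. At that point $N$, $r$ and $\phi$ are bounded.

The ratio $r/N$ is decreasing. For $s\ge s_2$, the first equation in (3.2) therefore gives

$$\frac{rb}N\ge\frac{b_*}2\,\frac{r(s_2)}{N(s_2)} .$$

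Hence $b\ge b_*/2$, and $N/r$ lies between two positive constants. The Maxwell equation now yields

$$\phi'\le C_1\,rE,\qquad (rE)'\le-\tfrac12b_*\,rE+Ce^{-s/C}\phi .$$

Gronwall's inequality, applied to $\phi+2C_1rE/b_*$, bounds $\phi(\infty)$. This completes the proof.
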